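\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Which ordered groups are automatic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linearly ordered group can be presented by finite automata if and only if it is isomorphic to a subgroup of finite index in a finite lexicographic product of finitely generated rings of real algebraic numbers. These rings are exactly the semiautomatic ordered subrings of $\R$.
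\end{abstract}
\maketitle

\section{Introduction}

Finite automata can add and compare integers written in binary, and since B\"uchi \cite{Buchi} this observation has been a standard source of decision procedures. Following Khoussainov and Nerode \cite{KN}, a structure is called \textbf{automatic} if its elements can be coded by the words of a regular language in such a way that finite automata recognize its basic relations.\footnote{Such structures are also called FA-presentable. The notion differs from that of an automatic group in geometric group theory.} A central problem of the subject is to determine the automatic members of the classical classes of structures. This has been done for ordinals by Delhomm\'e \cite{Del}, for Boolean algebras by Khoussainov, Nies, Rubin and Stephan \cite{KNRS}, and for finitely generated groups by Oliver and Thomas \cite{OT}. Infinitely generated groups are harder. Tsankov \cite{Tsankov} used additive combinatorics to show that $(\Q,+)$ is not automatic, and Braun and Str\"ungmann \cite{BS} extended his method to other torsion-free abelian groups.

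Ordered groups were taken up by Jain, Khoussainov, Stephan, Teng and Zou \cite{JKSTZ}. They showed that automatic ordered groups are abelian, and that $\Z[\sqrt n]$ with its real order is automatic. Gao, Jain, Qi, Schlicht, Stephan and Tarr \cite{GJQSST} constructed further examples, some of which contain particular cube roots. These results leave the following question open:

\begin{center}
\emph{In which ordered groups can finite automata both add and compare?}
\end{center}

\noindent To our knowledge, the answer was not known even for the orders on $\Z^2$, about which results on the underlying group say nothing. We answer the question for all ordered groups. Call a subring of $\R$ a \textbf{real number ring} if it is generated by finitely many algebraic numbers.

\begin{thmA}
An ordered group is automatic if and only if it is isomorphic to a subgroup of finite index in a lexicographic product $R_1\times\dots\times R_m$ of the additive groups of real number rings.
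\end{thmA}

\noindent Although the automata are only asked to add and to compare, a multiplication is thus always present. In the archimedean case the statement takes the following form.

\begin{thmB}
Let $G$ be a subgroup of $\R$. Then $(G,+,<)$ is automatic if and only if $aG$ is an ideal of a real number ring for some real $a>0$.
\end{thmB}

\noindent By Theorems A and B, a finitely generated subgroup of $\R$ containing $1$ is automatic exactly when its $\Q$-span is a field. So for irrational $\alpha$, the ordered group $\Z+\Z\alpha$ is automatic precisely when $\alpha$ is quadratic. Likewise $\Z+\Z\sqrt2+\Z\sqrt3$ is not automatic, but becomes so when $\sqrt6$ is added as a fourth generator.\newline

\noindent The examples in \cite{JKSTZ,GJQSST} have an extra feature. A subring $R$ of $\R$ is \textbf{semiautomatic} if $(R,+,<)$ has an automatic presentation in which the map $x\mapsto rx$ is recognized by a finite automaton for each $r\in R$. In the notation of those papers, this concerns the structure $(R,+,<,=;\cdot)$. We obtain the complete list of such rings.

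\begin{thmC}
For a subring $R$ of $\R$ the following are equivalent:
\begin{itemize}
\item[(i)] $R$ is semiautomatic,
\item[(ii)] $(R,+,<)$ is automatic,
\item[(iii)] $R$ is a real number ring.
\end{itemize}
\end{thmC}

\begin{proof}[Proof of Theorem C from Theorem B]
Clearly (i) implies (ii), and (iii) implies (i) by the construction in Proposition \ref{prop:rings}. Assume (ii). Then $aR$ is an ideal of a real number ring $R_0$ for some $a>0$. Since $R_0$ is noetherian, $R$ is a finitely generated $R_0$-module. Since $1\in R$, we have $a\in R_0$ and $R_0\subseteq R\subseteq a^{-1}R_0$. Hence $R$ is a finitely generated ring of algebraic numbers.
\end{proof}

\noindent The presentations required in these theorems come from the known theory of expansions in Pisot bases, see Frougny \cite{Frougny}. The new part is that there are no other automatic ordered groups. The difficulty is that the words of an arbitrary presentation need not resemble digit expansions. The next result finds a base in every presentation. We write $\ell(x)$ for the length of the word coding $x$.

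\begin{thmD}
Let $G$ be a dense subgroup of $\R$, and fix an automatic presentation of $(G,+,<)$. Then there are a positive $\varepsilon\in G$, a real number $\beta>1$ and an integer $p\geq1$ such that $\beta G=G$ and
\[
\ell(x/\beta)=\ell(x)+p\quad\text{for all }x\in G\cap(0,\varepsilon).
\]
\end{thmD}

\noindent Section 2 contains the background on automata and the construction of the presentations. In Section 3 we show that the words coding small positive elements have only boundedly many prefixes of a suitable length. Exchanging these prefixes for longer ones shifts the remaining letters, and this shift turns out to be division by a real number $\beta$. Theorems D and B follow. In Section 4 we use the shift to prove that every sequence of group elements recognized by an automaton satisfies a linear recurrence. This lets us split a non-archimedean group into its archimedean layers, up to finite index.

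Two of the methods have precedents. Comparing sumsets with the growth of a regular language is the approach of \cite{KNRS,Tsankov}. For real numbers written in a given integer base, Boigelot, Brusten and Bruy\`ere \cite{BBB} derived invariance under a scaling from a repeated state of an automaton.

\subsection*{Notation} Ordered groups are linearly ordered, with an order invariant under both left and right translations. In a lexicographic product the first coordinate is the most significant, and the empty product is the trivial group. Rings contain $1$, and sequences are indexed by $\N=\{0,1,\dots\}$.

\section{Automatic presentations}

We start with the standard tools, for which we refer to \cite{KN} and to Blumensath and Gr\"adel \cite{BG}.\newline

\noindent An automaton reads a tuple of words in parallel, after the shorter words have been padded on the right with blanks. A relation on words is \textbf{regular} if a finite automaton recognizes it in this sense. All our automata are deterministic. An \textbf{automatic presentation} of an ordered group $G$ is a bijection between $G$ and a regular language under which the order and the graph of the group operation are regular. Once a presentation is fixed, we identify elements with words and put
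\[
G_n:=\{x\in G:\ell(x)\leq n\}.
\]
The \textbf{first} element of a non-empty set of words is the alphabetically least among its shortest members.

\begin{fact}[\cite{KN,BG}]\label{fact:fo}
A relation that is first order definable, with parameters, from regular relations is regular.
\end{fact}

\noindent Comparison of lengths and the alphabetical order are regular. Our definitions may therefore speak about lengths, about first elements, and about whether a definable set is finite. In particular, the quotient by a regular congruence is presented by the first elements of its classes, and the quotient map is then regular.

\begin{fact}[\cite{KN,KNRS}]\label{fact:length}
Let $W$ be a regular relation such that for each $(x_1,\dots,x_m)$ only finitely many $y$ satisfy $W(x_1,\dots,x_m,y)$. Then $\ell(y)-\max_i\ell(x_i)$ is bounded above on $W$.
\end{fact}

\noindent Thus every presentation has an integer $c\geq1$ such that
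\begin{equation}\label{eq:c}
\ell(x\pm y)\leq\max\{\ell(x),\ell(y)\}+c\quad\text{for all }x,y\in G.
\end{equation}
The next two facts are also known; see \cite{KNRS,Tsankov,JKSTZ}. We include their short proofs.

\begin{fact}\label{fact:growth}
There is $\kappa\geq1$ such that $|G_{n+1}|\leq\kappa|G_n|$ whenever $G_n\neq\emptyset$.
\end{fact}
\begin{proof}
Suppose an automaton with $s$ states recognizes $G$. It suffices to treat $n\geq s$. Write a word of $G$ of length $n+1$ as $uv$, where $v$ has length $s$. Deleting a loop gives a word $uv'\in G_n$. The pair $(uv',v)$ determines $uv$, and the number of possible $v$ does not depend on $n$.
\end{proof}

\begin{fact}\label{fact:rank}
An automatic ordered group $G$ is abelian and, as a group, embeds in $\Q^d$ for some $d$. In particular, $G/NG$ is finite for every integer $N\geq1$.
\end{fact}
\begin{proof}
Nies and Thomas \cite{NT} proved that finitely generated subgroups of automatic groups are virtually abelian. So, writing $G$ multiplicatively for a moment, any $x,y\in G$ have commuting powers $x^n,y^n$ with $n\geq1$. Roots are unique in an ordered group, so an element commuting with $x^n$ commutes with $x$. Using this twice gives $xy=yx$.

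Let $g_1,\dots,g_d$ be linearly independent over $\Z$, and let $G_n$ contain the sums of all subsets of $\{g_1,\dots,g_d\}$. Each $\sum_i m_ig_i$ with $0\leq m_i<2^k$ arises from $0$ in $k$ steps of the form $x\mapsto(x+x)+h$ with $h\in G_n$. It therefore lies in $G_{n+2ck}$. By Fact \ref{fact:growth}, $2^{dk}\leq\kappa^{2ck}|G_n|$ for all $k$, so $2^d\leq\kappa^{2c}$. Thus the torsion-free group $G$ has finite rank.
\end{proof}

\begin{lem}\label{lem:closure}
The class of automatic ordered groups is closed under finite lexicographic products and under passing to subgroups of finite index.
\end{lem}
\begin{proof}
For products, write the coordinates on parallel tracks and use Fact \ref{fact:fo}. By Fact \ref{fact:rank}, a subgroup of index $N$ in $G$ is a finite union of cosets of $NG$. It is therefore definable with parameters.
\end{proof}

\subsection*{Real number rings} We now construct the presentations. The automaton that determines signs in the following proof is the usual one for a Pisot base, as in \cite{Frougny}.

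\begin{prop}\label{prop:rings}
Every real number ring $R$ is semiautomatic.
\end{prop}
\begin{proof}
For $R=\Z$ use binary notation, so assume $R\neq\Z$. Let $K\subseteq\R$ be the fraction field of $R$, and let $\OO$ be its ring of integers. Let $S$ be the finite set of primes of $\OO$ at which some element of $R$ has negative valuation. A ring between $\OO$ and $K$ is the intersection of the localizations $\OO_{\mathfrak p}$ containing it. Hence $\OO R$ is the ring $\OO_S$ of $S$-integers. Since $R$ spans $K$ over $\Q$, there is an integer $N\geq1$ with $N\OO\subseteq R$. Then $N\OO_S\subseteq R\subseteq\OO_S$, and $R$ is a finite union of cosets of $N\OO_S$. By Fact \ref{fact:fo}, it is enough to code the elements of $\OO_S$ by words, not necessarily uniquely, so that all relations
\begin{equation}\label{eq:linear}
r_1x_1+\dots+r_mx_m\geq0\qquad(r_1,\dots,r_m\in K)
\end{equation}
are regular.

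As $R\neq\Z$, the archimedean places of $K$ and the primes in $S$ together form a set of at least two places. By Dirichlet's $S$-unit theorem, some $S$-unit $\beta$ has absolute value less than $1$ at all of these places except the one given by the inclusion $K\subseteq\R$. After a change of sign, $\beta>1$. Then $\beta\in\OO$ and $\OO_S=\OO[1/\beta]$. By the \emph{other conjugates} of an element of $K$ we mean its images under the embeddings $K\to\mathbb C$ different from the inclusion. Fix $\rho\in(0,1)$ bounding the absolute values of the other conjugates of $\beta$.

Let $x\in\OO_S$. For large $k$, the element $\beta^kx$ lies in $\OO$ and its other conjugates have absolute value at most $1$. The greedy algorithm gives
\[
\beta^kx=\sum_{i=0}^n j_i\beta^i+r,\qquad j_i\in\Z,\quad |j_i|\leq\beta,\quad|r|<1.
\]
Here $r\in\OO$, and its other conjugates are bounded by $1+\beta/(1-\rho)$. This leaves finitely many possibilities for $r$. So there is a finite set $D\subseteq\OO$ containing $0$ such that every element of $\OO_S$ has the form
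\[
\sum_{i=0}^n\big(a_i\beta^i+b_i\beta^{-i-1}\big),\qquad a_i,b_i\in D.
\]
We code this sum by the word $(a_0,b_0)\cdots(a_n,b_n)$, and read a blank as $(0,0)$.

In \eqref{eq:linear} we may assume that all $r_j$ lie in $\OO$. Forming the linear combination digit by digit gives a sum of the same shape, with digits in another finite set $D'\subseteq\OO$. Suppose first that these digits are read in the order $a_n\cdots a_0b_0\cdots b_n$. Start with $s=0$, and replace $s$ by $\beta s+\delta$ on reading the digit $\delta$. The final value of $s$ has the sign we seek. All values of $s$ lie in $\OO$, and their other conjugates are uniformly bounded. Put $H:=\max_{\delta\in D'}|\delta|/(\beta-1)$. Each of the conditions $s>H$ and $s<-H$ persists once it holds, and only finitely many values with $|s|\leq H$ occur. Thus a finite automaton determines the sign.

Our words present the digits from the middle outwards instead. After reading $(a_0,b_0)\cdots(a_i,b_i)$, a second automaton stores the map that $a_i\cdots a_0b_0\cdots b_i$ induces on the states of the first. There are finitely many such maps, so \eqref{eq:linear} is regular.
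\end{proof}

\noindent A non-zero ideal of a real number ring contains a positive integer and hence has finite index. Proposition \ref{prop:rings} and Lemma \ref{lem:closure} therefore show that all groups listed in Theorems A and B are automatic.

\section{Recovering a multiplication}

In this section $G$ is a dense subgroup of $\R$ with a fixed automatic presentation. Let $c$ and $\kappa$ be as in \eqref{eq:c} and Fact \ref{fact:growth}. We consider only $n$ so large that $G_{n-c}$ contains a positive element.

\subsection*{Prefixes of small elements} Let $\varepsilon_n$ be the least positive element of $G_n$. Since $G$ is dense, the non-increasing sequence $(\varepsilon_n)$ tends to $0$. Put
\[
J_n:=G\cap(0,\varepsilon_n).
\]
Every word in $J_n$ has length greater than $n$. Let $P_n$ be the set of prefixes of length $n$ of these words.

\begin{lem}\label{lem:prefix}
The size of $P_n$ is bounded independently of $n$.
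\end{lem}
\begin{proof}
Let $\mathcal A$ be an automaton recognizing $\{(x,z)\in G^2:0<x<z\}$, and let $s$ be its number of states. Take $u\in P_n$ and $v$ with $uv\in J_n$. On input $(uv,\varepsilon_n)$, the second track is blank after the first $n$ letters. Deleting loops from the rest of the run gives a word $v'$ of length less than $s$ with $uv'\in J_n$. Hence $|P_n|\leq|J_n\cap G_{n+s}|$.

By \eqref{eq:c}, distinct elements of $G_{n-c}$ are at distance at least $\varepsilon_n$. Any two elements of $J_n$ are at distance less than $\varepsilon_n$. So addition is an injective map
\[
G_{n-c}\times(J_n\cap G_{n+s})\longrightarrow G_{n+s+c}.
\]
Fact \ref{fact:growth} now gives $|P_n|\leq|G_{n+s+c}|/|G_{n-c}|\leq\kappa^{s+2c}$.
\end{proof}

\subsection*{The shift} By Lemma \ref{lem:prefix}, a bounded amount of information about the prefixes describes $J_n$ together with its addition. This information has to repeat.

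\begin{proof}[Proof of Theorem D]
Let $\mathcal A$ be as above, and let $\mathcal B$ be an automaton recognizing the graph of addition. For each $n$ list $P_n$ as $u_1,\dots,u_k$. The \emph{profile} of $n$ consists of
\begin{itemize}
\item the number $k$,
\item for each $i$, the state of $\mathcal A$ after reading $(u_i,\varepsilon_n)$,
\item for each $h,i,j$, the state of $\mathcal B$ after reading $(u_h,u_i,u_j)$.
\end{itemize}
All these inputs have length exactly $n$. By Lemma \ref{lem:prefix}, there are finitely many profiles. So we can choose $n<m$ with the same profile and with $\varepsilon_m<\varepsilon_n$. Let $u_1',\dots,u_k'$ be the list for $P_m$.

The states of $\mathcal A$ show that $u_iv\in J_n$ if and only if $u_i'v\in J_m$. Therefore
\[
\sigma(u_iv):=u_i'v
\]
defines a bijection $\sigma:J_n\to J_m$, which increases lengths by $p:=m-n$. The states of $\mathcal B$ show that for $x,y,z\in J_n$,
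\[
x+y=z\iff\sigma(x)+\sigma(y)=\sigma(z).
\]
For $x,y\in J_n$ we have $x<y$ if and only if $x+z=y$ for some $z\in J_n$, and the same holds in $J_m$. Thus $\sigma$ preserves the order.

Let $x,z\in J_n$ and let $j\geq1$ be an integer. If $jz<\varepsilon_n$, then $z,2z,\dots,jz\in J_n$, and hence $\sigma(jz)=j\sigma(z)$. Applying this to $\sigma$ and to its inverse, we get
\[
jz<x\iff j\sigma(z)<\sigma(x),\qquad jz<\varepsilon_n\iff j\sigma(z)<\varepsilon_m.
\]
That is, $\lceil x/z\rceil=\lceil\sigma(x)/\sigma(z)\rceil$ and $\lceil\varepsilon_n/z\rceil=\lceil\varepsilon_m/\sigma(z)\rceil$. Let $z$ tend to $0$ within $J_n$. By the second equation, $\sigma(z)$ tends to $0$ too. Dividing the first equation by the second and passing to the limit yields $x/\varepsilon_n=\sigma(x)/\varepsilon_m$. So $\sigma(x)=x/\beta$, where $\beta:=\varepsilon_n/\varepsilon_m>1$.

Finally, division with remainder shows that each of $J_n$ and $J_m$ generates $G$. Since $\beta J_m=J_n$, we get $\beta G=G$. The theorem holds with $\varepsilon:=\varepsilon_n$.
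\end{proof}

\subsection*{Proof of Theorem B} We rescale $G$, keeping the same words, so that $\varepsilon=1$. We also replace $\beta$ by a power and $p$ by the corresponding multiple, so that $p>c$. Then $1\in G$, $\beta G=G$, and
\begin{equation}\label{eq:shift}
\ell(\beta^{-k}x)=\ell(x)+pk\quad\text{for all }x\in G\cap(0,1)\text{ and }k\in\N.
\end{equation}
We call $G$ \textbf{normalized} when these choices have been made. The next proof shows that the greedy expansions in base $\beta$ (see Parry \cite{Parry}) of the elements of $G\cap[0,1]$ are eventually periodic.

\begin{prop}\label{prop:module}
Let $G$ be normalized. Then $\beta$ is an algebraic integer and $G\subseteq\Q(\beta)$. Moreover, there is a finitely generated subgroup $\Lambda$ of $G$ with $\beta\Lambda\subseteq\Lambda$ and $G=\bigcup_k\beta^{-k}\Lambda$.
\end{prop}
\begin{proof}
The map $T(x):=\beta x-\lfloor\beta x\rfloor$ sends $G\cap[0,1]$ into itself. Choose $t$ such that $G_t$ contains $1$ and all $j/\beta$ with $j\in\Z$ and $0\leq j\leq\beta$. Let $x\in G\cap[0,1]$ and $j:=\lfloor\beta x\rfloor$. If $T(x)=0$, then $T(x)\in G_t$. Otherwise \eqref{eq:shift} and \eqref{eq:c} give
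\[
\ell(T(x))=\ell(x-j/\beta)-p\leq\max\{\ell(x),t\}+c-p<\max\{\ell(x),t\}.
\]
Hence the orbit of $x$ enters the finite set $F:=G_t\cap[0,1]$ and stays there.

By induction, $T^k(x)=\beta^kx-f_k(\beta)$ for a polynomial $f_k\in\Z[X]$ of degree less than $k$, which depends on $x$. Choose $k<k'$ with $T^k(x)=T^{k'}(x)$. Then
\[
(\beta^{k'}-\beta^k)x=f_{k'}(\beta)-f_k(\beta).
\]
So $x\in\Q(\beta)$, and the case $x=1$ shows that $\beta$ is an algebraic integer.

Let $\Lambda$ be the $\Z[\beta]$-module generated by $F$. It is a finitely generated group containing $1$. For large $k$ we have $\beta^kx=T^k(x)+f_k(\beta)\in\Lambda$. Since $G\cap[0,1]$ generates $G$, all claims follow.
\end{proof}

\begin{proof}[Proof of Theorem B]
Sufficiency was shown in Section 2. Let $G$ be automatic. If $G$ is not dense, then it is $\{0\}$ or a rescaled copy of $\Z$. If $G$ is dense, normalize it. By Proposition \ref{prop:module}, it is a finitely generated $\Z[\beta,\beta^{-1}]$-submodule of $\Q(\beta)$. Multiplication by a common denominator of its generators turns it into an ideal of the real number ring $\Z[\beta,\beta^{-1}]$.
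\end{proof}

\section{Non-archimedean groups}

Now let $G$ be any non-trivial ordered group with a fixed automatic presentation. By Fact \ref{fact:rank}, it is abelian of finite rank. Its convex subgroups form a chain with torsion-free quotients, so there are only finitely many. Let $C$ be the largest proper one, and let $\pi:G\to G/C$ be the quotient map. The group $G/C$ is archimedean, and by H\"older's theorem we may regard it as a subgroup of $\R$.

\begin{lem}\label{lem:convex}
The subgroup $C$ is regular.
\end{lem}
\begin{proof}
Fix a positive $g\notin C$. For $x>0$, let $W(x)$ consist of the first elements of the intervals $[y,y+x]$ with $0\leq y\leq g$. If $x\notin C$, then $jx\geq g$ for some $j\in\N$. Each of the intervals then contains one of $0,x,\dots,jx$, so $W(x)$ is finite. If $x\in C$, then all the pairwise disjoint intervals $[2jx,(2j+1)x]$ with $j\in\N$ occur, so $W(x)$ is infinite. Now apply Fact \ref{fact:fo}.
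\end{proof}

\noindent Thus $C$ and $G/C$ are automatic. We present $G/C$ by the first elements of the cosets. Then $\pi$ is regular, and so is the section $G/C\to G$ that picks these elements. Our aim is to replace this section by a homomorphism, at the price of multiplying by an integer.

\subsection*{Linear recurrences} Let $E$ be the operator on sequences given by $(Ex)_k:=x_{k+1}$.

\begin{defn}
A sequence $x$ in an abelian group is \textbf{recurrent} if $f(E)x=0$ for some non-zero $f\in\Z[X]$. A sequence $x$ in $G$ is \textbf{synchronized at speed} $q\geq1$ if the set $\{(\mathtt1^{qk},x_k):k\in\N\}$ is regular, where $\mathtt1$ is a fixed letter.
\end{defn}

\noindent We record some closure properties. Sums of recurrent sequences are recurrent. If $f_i(E)$ annihilates $(x_{rk+i})_k$ for $0\leq i<r$, then $\prod_if_i(E^r)$ annihilates $x$. So recurrence can be checked on residue classes. If a real sequence $x$ is recurrent, $a\in\R$, and $\gamma\neq0$ is algebraic, then $(a\gamma^{-k}x_k)_k$ is recurrent. Indeed, if $f(E)x=0$, then the new sequence is annihilated by $f(\gamma E)$, and $f(\gamma X)$ divides a non-zero integer polynomial.

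By Fact \ref{fact:fo}, the sequences synchronized at speed $q$ are closed under sums, differences, the operator $E$ and regular maps. If $x$ is such a sequence, then $(x_{rk+i})_k$ is synchronized at speed $qr$.

\begin{fact}\label{fact:count}
Let $W$ be a regular binary relation, let $q\geq1$, and suppose that $N_k:=|\{y:W(\mathtt1^{qk},y)\}|$ is finite for all $k$. Then $(N_k)_k$ is recurrent.
\end{fact}
\begin{proof}
Take an automaton for $W$, and let the matrix $M$ count its transitions that read $\mathtt1$ on the first track. Then $N_k=uM^{qk}v$. Here $u$ marks the initial state, and $v$ counts the accepting continuations with blank first track from each state that can occur after an input of length divisible by $q$. The other entries of $v$ are set to $0$. Apply the Cayley--Hamilton theorem to $M^q$.
\end{proof}

\begin{lem}\label{lem:powers}
Let $G\subseteq\R$ be dense and normalized. For each $e\in G$, the sequence $(\beta^{-k}e)_k$ is synchronized at speed $p$.
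\end{lem}
\begin{proof}
Since $G\cap(0,1)$ generates $G$, we may assume $0<e<1$. Choose $t$ and $i$ such that $e$ is the $i$-th smallest positive element of $G_t$. By \eqref{eq:shift} and $\beta G=G$, multiplication by $\beta^{-k}$ is an increasing bijection
\[
G_t\cap(0,1)\longrightarrow G_{t+pk}\cap(0,\beta^{-k}).
\]
So $\beta^{-k}e$ is the $i$-th smallest positive element of $G_{t+pk}$. This is a first order definition of $\beta^{-k}e$ from $\mathtt1^{pk}$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $G\subseteq\R$ be dense. There is $c'$ such that whenever $x,y,z\in G$ and $0\leq y<y+z\leq x$, the interval $(y,y+z)$ contains an element of $G$ of length at most $\max\{\ell(x),\ell(z)\}+c'$.
\end{lem}
\begin{proof}
Let $W(x,z,w)$ say that $w$ is the first element of $G\cap(y,y+z)$ for some $y\in G$ with $0\leq y<y+z\leq x$. This relation is regular. Given $x$ and $z>0$, choose $z'\in G\cap(0,z)$. Each of the intervals in question contains one of the finitely many multiples of $z'$ in $[0,x]$. So only finitely many $w$ satisfy $W(x,z,w)$, and Fact \ref{fact:length} applies.
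\end{proof}

\begin{prop}\label{prop:recurrent}
Every synchronized sequence in an automatic ordered group $G$ is recurrent.
\end{prop}
\begin{proof}
Let $x$ be synchronized at speed $q$. Suppose first that $G$ is archimedean and non-trivial. Treating the positive and negative parts separately, we may assume that $x_k\geq0$ for all $k$. If $G=\Z$, then $x_k$ is the number of $y$ with $0\leq y<x_k$, and Fact \ref{fact:count} applies.

Otherwise we may assume that $G$ is dense and normalized. Passing to a residue class modulo $p$, we may also assume that $x$ is synchronized at speed $pq$. By Lemma \ref{lem:powers}, so is $(\beta^{-qk}e)_k$ for each $e\in G$. By Fact \ref{fact:length}, the lengths of $x_k$ and $\beta^{-qk}$ are at most $pqk+O(1)$. Lemma \ref{lem:dense} therefore gives a constant $t$ with the following property: for every $k$, the finite set
\[
Y_k:=G_{pqk+t}\cap[0,x_k]
\]
contains $0$ and $x_k$, and its consecutive elements differ by less than $\beta^{-qk}$. The word coding such a difference has length at most $pqk+t+c$. By \eqref{eq:shift}, the difference thus equals $\beta^{-qk}e$ for some $e$ in the finite set $D:=G_{t+c}\cap(0,1)$.

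For $e\in D$, let $N_e(k)$ be the number of $y\in Y_k$ whose successor in $Y_k$ is $y+\beta^{-qk}e$. By Facts \ref{fact:fo} and \ref{fact:count}, each $N_e$ is recurrent. Adding up the differences gives
\[
x_k=\beta^{-qk}\sum_{e\in D}e\,N_e(k).
\]
Since $\beta$ is algebraic, $x$ is recurrent.

For general $G$ we use induction on the number of convex subgroups, the trivial group being clear. The sequence $(\pi(x_k))_k$ is synchronized in the archimedean group $G/C$. So there is a non-zero $f\in\Z[X]$ such that $f(E)x$ takes its values in $C$. This sequence is synchronized, and hence recurrent by induction. Therefore $x$ is recurrent.
\end{proof}

\subsection*{Proof of Theorem A} We can now correct the section.

\begin{prop}\label{prop:split}
There are an integer $N\geq1$ and a homomorphism $\tau:G/C\to G$ such that $\pi(\tau(y))=Ny$ for all $y\in G/C$.
\end{prop}
\begin{proof}
This is clear if $G/C$ is cyclic. So let $G/C$ be dense and normalized, and let $\Lambda$ be given by Proposition \ref{prop:module}. Write a basis of $\Lambda$ as a column $e=(e_1,\dots,e_d)^{T}$. Then $\beta e=Ae$ for an integer matrix $A$.

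Let $g_k\in G^d$ be obtained by applying the regular section to the entries of $\beta^{-k}e$. By Lemma \ref{lem:powers} and Proposition \ref{prop:recurrent}, each coordinate of the sequence $g=(g_k)_k$ is recurrent. Hence $g$ is recurrent. The matrix $A$ acts termwise on sequences in $G^d$ and commutes with $E$. So the sequences $A^iE^jg$ span a finite-dimensional vector space over $\Q$. Put $B:=AE$. As $G$ is torsion-free, some non-zero integer polynomial in $B$ annihilates $g$. We may take this polynomial to be
\[
(X-1)^r\varphi(X),\qquad r\geq1,\quad\varphi\in\Z[X],\quad N:=\varphi(1)>0.
\]

Put $\Delta:=B-1$ and $g':=\varphi(B)g$, so that $\Delta^rg'=0$. The sequence $\pi g=(\beta^{-k}e)_k$ is fixed by $B$. Hence $\pi(g'_k)=N\beta^{-k}e$ and $\pi\Delta g'=0$. Define
\[
h_k:=\sum_{j=0}^{r-1}\binom{-k}{j}(\Delta^jg')_k.
\]
The binomial coefficients are integers, so $h_k\in G^d$, and $\pi(h_k)=N\beta^{-k}e$. By Pascal's rule and $\Delta^rg'=0$,
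\[
Ah_{k+1}=\sum_{j=0}^{r-1}\binom{-k-1}{j}\big((\Delta^j+\Delta^{j+1})g'\big)_k=h_k.
\]

Let $\tau_k:\beta^{-k}\Lambda\to G$ be the homomorphism that sends the entries of $\beta^{-k}e$ to those of $h_k$. Since $\beta^{-k}e=A\beta^{-k-1}e$ and $h_k=Ah_{k+1}$, the map $\tau_{k+1}$ extends $\tau_k$. The union of these maps is the required $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Sufficiency was shown in Section 2. For necessity we use induction on the number of convex subgroups of $G$. The trivial group is the empty product. For non-trivial $G$, take $N$ and $\tau$ from Proposition \ref{prop:split} and consider the homomorphism
\[
G\longrightarrow(G/C)\times C,\qquad x\longmapsto\big(\pi(x),\,Nx-\tau(\pi(x))\big).
\]
Let $x>0$. If $x\notin C$, the first coordinate of its image is positive. If $x\in C$, its image is $(0,Nx)$. So the map is an embedding of ordered groups into the lexicographic product. Its image projects onto $G/C$ and contains $\{0\}\times NC$. By Fact \ref{fact:rank}, the image has finite index.

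Both factors are automatic by Lemma \ref{lem:convex}. By Theorem B, $G/C$ embeds with finite index in a real number ring. By induction, $C$ embeds with finite index in a finite lexicographic product of real number rings. Composing these embeddings finishes the proof.
\end{proof}

\section{Conclusion}

We have determined the automatic ordered groups and the semiautomatic ordered subrings of $\R$. In both cases, expansions in Pisot bases account for all examples, up to lexicographic products and subgroups of finite index. Three comments on the scope of these results follow.

\subsection*{1} The passage to a subgroup of finite index in Theorem A is necessary. Consider the subgroup
\[
\{(x,y)\in\Z[\tfrac12]\times\Z\ :\ x-y\in3\Z[\tfrac12]\}
\]
of the lexicographic product. It has index $3$ and is therefore automatic. Its projection onto $\Z[\frac12]$ has no additive section, because every homomorphism $\Z[\frac12]\to\Z$ is zero. So it is not the lexicographic product of its archimedean layers.

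\subsection*{2} The obstruction in Theorem B is invisible to the first order theory. By Robinson and Zakon \cite{RZ}, the ordered groups $\Z+\Z\alpha$ with $\alpha$ irrational are all elementarily equivalent. They share one decidable theory and one underlying group, and yet only those with quadratic $\alpha$ are automatic.

\subsection*{3} Lemma \ref{lem:prefix} relies on Fact \ref{fact:growth}, which has no direct counterpart for trees measured by height. Our proof therefore does not cover presentations by tree automata. Nor does it cover groups whose order is invariant on one side only, since these need not be abelian.

\begin{thebibliography}{99}

\bibitem{BG}
A.~Blumensath and E.~Gr\"adel.
\newblock Automatic structures.
\newblock In {\em LICS 2000}, pages 51--62. IEEE, 2000.

\bibitem{BBB}
B.~Boigelot, J.~Brusten, and V.~Bruy\`ere.
\newblock On the sets of real numbers recognized by finite automata in multiple bases.
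\newblock {\em Log. Methods Comput. Sci.}, 6(1), 2010.

\bibitem{BS}
G.~Braun and L.~Str\"ungmann.
\newblock Breaking up finite automata presentable torsion-free abelian groups.
\newblock {\em Internat. J. Algebra Comput.}, 21:1463--1472, 2011.

\bibitem{Buchi}
J.~R. B\"uchi.
\newblock Weak second-order arithmetic and finite automata.
\newblock {\em Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{Del}
C.~Delhomm\'e.
\newblock Automaticit\'e des ordinaux et des graphes homog\`enes.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 339:5--10, 2004.

\bibitem{Frougny}
C.~Frougny.
\newblock Representations of numbers and finite automata.
\newblock {\em Math. Systems Theory}, 25:37--60, 1992.

\bibitem{GJQSST}
Z.~Gao, S.~Jain, J.~Qi, P.~Schlicht, F.~Stephan, and J.~Tarr.
\newblock Ordered semiautomatic rings with applications to geometry.
\newblock In {\em LATA 2020}, volume 12038 of {\em Lecture Notes in Comput. Sci.} Springer, 2020.

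\bibitem{JKSTZ}
S.~Jain, B.~Khoussainov, F.~Stephan, D.~Teng, and S.~Zou.
\newblock Semiautomatic structures.
\newblock {\em Theory Comput. Syst.}, 61:1254--1287, 2017.

\bibitem{KN}
B.~Khoussainov and A.~Nerode.
\newblock Automatic presentations of structures.
\newblock In {\em Logic and Computational Complexity}, volume 960 of {\em Lecture Notes in Comput. Sci.}, pages 367--392. Springer, 1995.

\bibitem{KNRS}
B.~Khoussainov, A.~Nies, S.~Rubin, and F.~Stephan.
\newblock Automatic structures: richness and limitations.
\newblock {\em Log. Methods Comput. Sci.}, 3(2), 2007.

\bibitem{NT}
A.~Nies and R.~M. Thomas.
\newblock FA-presentable groups and rings.
\newblock {\em J. Algebra}, 320:569--585, 2008.

\bibitem{OT}
G.~P. Oliver and R.~M. Thomas.
\newblock Automatic presentations for finitely generated groups.
\newblock In {\em STACS 2005}, volume 3404 of {\em Lecture Notes in Comput. Sci.}, pages 693--704. Springer, 2005.

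\bibitem{Parry}
W.~Parry.
\newblock On the $\beta$-expansions of real numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 11:401--416, 1960.

\bibitem{RZ}
A.~Robinson and E.~Zakon.
\newblock Elementary properties of ordered abelian groups.
\newblock {\em Trans. Amer. Math. Soc.}, 96:222--236, 1960.

\bibitem{Tsankov}
T.~Tsankov.
\newblock The additive group of the rationals does not have an automatic presentation.
\newblock {\em J. Symbolic Logic}, 76:1341--1351, 2011.

\end{thebibliography}

\end{document}
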